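\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\Crit}{Crit}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Constant Slope for Finitely Generated Maps]{A Short Proof of the Constant Slope Theorem for Finitely Generated Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Roth's theorem on constant slope models for finitely generated interval maps. A minimum principle determines the lengths of the partition intervals. A contraction then determines the conjugacy.
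\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}\strut\\
A topologically mixing interval map with \textbf{finitely many} laps is conjugate to a map of constant slope \cite{P}. With \textbf{countably many} laps there may be no such model, or there may be many \cite{BB}. S.~Roth \cite[Theorem 3]{R} settled the question for the class of \textbf{finitely generated} maps: there is never more than one model, there is one exactly when the transition matrix is recurrent, and the slope is then the exponential of the entropy.

The proof in \cite{R} passes through a symbolic characterization of weakly repelling periodic orbits and a Markov chain argument adapted from Harris \cite{H}. It is completed by three outside results: Vere-Jones's theorem on eigenvectors of recurrent matrices \cite{VJ}, Bobok's correspondence between summable eigenvectors and constant slope models \cite{B,BB}, and the formula of Bobok and Bruin for the entropy of a countably Markov map \cite{BB}.

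We prove the same theorem (Theorem~\ref{th:main}) without invoking any of these. The only dynamical results we quote are the three textbook facts listed in \S\ref{sec:maps}.

\subsection{Outline}\strut\\
Section~\ref{sec:defs} fixes the terminology. The proof then has three steps.
\begin{enumerate}[(i)]
\item \emph{A trapped gap} (Section~\ref{sec:dyn}). Every infinite path in the transition graph meets a fixed finite set of vertices. Otherwise the gap between a partition interval and a nearby accumulation point would stay short under iteration.
\item \emph{A minimum principle} (Section~\ref{sec:eig}). Minimizing a ratio of two vectors over that finite set shows both that an eigenvector is unique and that its existence forces recurrence.
\item \emph{A contraction} (Section~\ref{sec:main}). Once the lengths of the partition intervals are fixed, pulling back by the map is a contraction on measures. Its fixed point gives the existence and the uniqueness of the conjugacy together.
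\end{enumerate}
The entropy is then caught between a horseshoe bound and a Lipschitz bound.

Several ingredients are borrowed. The two matrix properties in Section~\ref{sec:dyn} are the ones identified in \cite{R}, and the notion of a Rome goes back to \cite{BGMY}. Testing recurrence with superharmonic functions is classical, see \cite{W}. The first-arrival vector in \S\ref{sec:exist} is due to Vere-Jones \cite{VJ}, and the argument for its summability is in \cite{BB,R}. The pullback operator appears, for piecewise monotone maps, in Tiozzo's work on Milnor's tower algorithm \cite{T}, and obtaining a measure from Banach's theorem is familiar from Hutchinson \cite{Hu}. What we contribute is the direct argument in (i) and the use of (ii) and (iii) in this problem. Step (iii) replaces the constructions of \cite{B,MR,BBPRV}, which work with all iterated preimages of the partition and must then prove continuity.

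\section{Definitions}\label{sec:defs}

\subsection{Interval Maps}\label{sec:maps}\strut\\
All maps $f,g$ are continuous self-maps of $[0,1]$. \emph{Mixing} means topologically mixing, and $h$ denotes topological entropy. The closed set $\Crit(g)$ consists of $0$, $1$, and the points with no neighborhood on which $g$ is strictly monotone. If it is finite, $g$ is \emph{piecewise monotone}. If $|g'|=\lambda$ outside $\Crit(g)$, then $g$ has \emph{constant slope} $\lambda$. A \emph{constant slope model} of $g$ is a map of constant slope of the form $\psi\circ g\circ\psi^{-1}$, where $\psi$ is an increasing homeomorphism of $[0,1]$.

We use the following facts; see \cite[Proposition 2.34 and Chapter 4]{Ru}.
\begin{enumerate}
\item[(F1)] A mixing piecewise monotone map $f$ is \emph{locally eventually onto}: each nonempty open set $V$ has an image $f^n(V)=[0,1]$.
\item[(F2)] If $m$ nondegenerate closed intervals have disjoint interiors and $g^n$ maps each of them over all of them, then $h(g)\geq\frac1n\log m$.
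\item[(F3)] If $g$ is $\lambda$-Lipschitz with $\lambda\geq1$, then $h(g)\leq\log\lambda$.
\end{enumerate}

\subsection{Markov Partitions and Transition Matrices}\strut\\
Let $g$ be mixing, with $\Crit(g)$ countable. A (slack) \emph{Markov partition} for $g$ is a countable closed set $P$ with $g(P\cup\Crit(g))\subset P$.%
\footnote{In \cite{R}, partitions are defined for maps whose \emph{postcritical set} $\overline{\bigcup_{n\geq0}g^n(\Crit(g))}$ is countable. This set lies between $\Crit(g)$ and $P\cup\Crit(g)$, so the two conventions agree.}
It is \emph{taut} if it contains $\Crit(g)$. Since $g$ is onto, $0$ and $1$ are critical values and belong to $P$. The components of $[0,1]\setminus P$ are the \emph{partition intervals}, and $\P$ is the set of them.

Let $J\in\P$, $n\geq1$, and let $U$ be a component of $g^{-n}(J)$. None of $U,g(U),\ldots,g^{n-1}(U)$ meets $P\cup\Crit(g)$, since $J$ does not meet $P$. So $U$ is an open interval inside one partition interval, and $g^n$ is strictly monotone on it. The endpoints of $U$ go to endpoints of $J$, so $g^n$ maps $U$ homeomorphically onto $J$. By uniform continuity of $g^n$ there are only finitely many such $U$.

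The \emph{transition matrix} $A=A(g,P)$ has as its entry $A_{IJ}$ the number of preimages in $I$ of a point of $J$. Counting preimages one step at a time, we see that $A^n_{IJ}$ is the number of components of $g^{-n}(J)$ in $I$. In particular,
\begin{equation}\label{markov}
A^n_{IJ}>0\iff g^n(I)\cap J\neq\emptyset\iff g^n(I)\supset J.
\end{equation}
The \emph{transition graph} has vertex set $\P$ and $A_{IJ}$ arrows from $I$ to $J$. We write $I\to J$ when $A_{IJ}>0$. A \emph{Rome} is a set of vertices which meets every infinite path $I_0\to I_1\to\cdots$.

By mixing and \eqref{markov}, $A$ is \emph{irreducible}: each vertex is joined to each vertex by a path of positive length. Hence, for $t>0$, the convergence of $\sum_n A^n_{IJ}t^n$ does not depend on $I,J$. The \emph{Perron value} $\lambda_A=\limsup_n (A^n_{IJ})^{1/n}\in[1,\infty]$ is the reciprocal of the common radius of convergence. We call $A$ \emph{recurrent} if $\lambda_A<\infty$ and the series diverge at $t=1/\lambda_A$. An \emph{eigenvector} is a solution of $Av=\lambda v$ with finite, strictly positive entries.

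\subsection{Finitely Generated Maps}\strut\\[-1em]

\begin{definition}[\cite{R}]
Let $f$ be mixing and piecewise monotone, and let $P$ be a taut partition for $f$ whose set $\Acc P$ of accumulation points is finite. A mixing map $g$ is \emph{finitely generated from $(f,P)$} if $P$ is a Markov partition for $g$ and $g(\overline I)=f(\overline I)$ for all $I\in\P$.
\end{definition}

Such a map is \emph{Vere-Jones recurrent} if $A(g,P)$ is recurrent. The name is justified by \cite[Proposition 9]{BB}, according to which recurrence does not depend on the partition. We will not use that fact.

\section{Two Properties of Finitely Generated Maps}\label{sec:dyn}

Let $g$ be finitely generated from $(f,P)$, and put $A=A(g,P)$. Both maps send the endpoints of each $I\in\P$ into $P$, and $g(\overline I)=f(\overline I)$. So \eqref{markov} shows that $A(g,P)$ and $A(f,P)$ have the same zero entries. The same is then true of their powers, and therefore
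\begin{equation}\label{same}
A^n_{IJ}>0\iff f^n(I)\supset J.
\end{equation}
Thus paths in the graph of $g$ can be studied with the simpler map $f$.

\begin{proposition}\label{prop:two}
The matrix $A$ has the following properties.
\begin{enumerate}
\item[(a)] For each $J\in\P$ there is $n$ such that $A^n_{JK}\geq1$ for all $K\in\P$.
\item[(b)] Its transition graph has a finite Rome.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is (F1) combined with \eqref{same}.

For (b), put $E=\Acc P$. Since $f$ is continuous and finite-to-one and $f(P)\subset P$, we have $f(E)\subset E$. Choose $\eta>0$ so that distinct points of the finite set $E\cup\Crit(f)$ are more than $2\eta$ apart. Choose $\delta\in(0,\eta]$ so that $|x-x'|\leq\delta$ implies $|f(x)-f(x')|\leq\eta$.

Call $I\in\P$ \emph{minor} if there is a point $e_I\in E$, necessarily unique, with
\[
\overline I\subset[e_I-\delta,e_I+\delta]\setminus\{e_I\}.
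\]
The \emph{gap} $G_I$ is then the nonempty open interval between $e_I$ and $I$. Only finitely many partition intervals fail to be minor. Indeed, any sequence of distinct partition intervals has a subsequence converging to a point of $E$, and that point lies in the closure of at most two of them.

Suppose that $I\to J$ and both are minor. By \eqref{same}, $J\subset f(I)$, so $J$ lies within $\eta$ of $f(e_I)\in E$. It also lies within $\eta$ of $e_J$. Hence $f(e_I)=e_J$. No critical point of $f$, except possibly $e_I$, is within $\delta$ of $e_I$, so $f$ is strictly monotone on the interval spanned by $e_I$ and $I$. It therefore carries $G_I$ onto the open interval between $e_J$ and $f(I)$. As $J\subset f(I)$, this gives
\[
f(G_I)\subset G_J.
\]
An infinite path $I_0\to I_1\to\cdots$ of minor intervals would thus give $f^n(G_{I_0})\subset G_{I_n}$ for all $n$. Gaps have length at most $\delta<1$, so this contradicts (F1). The intervals which are not minor form the required Rome.
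\end{proof}

\section{Eigenvectors of the Transition Matrix}\label{sec:eig}

In this section and in \S\ref{sec:fixed}, $g$ is any mixing map with a Markov partition $P$, and $A=A(g,P)$.

\subsection{Uniqueness and recurrence follow from a minimum principle.}\strut\\[-1em]

\begin{lemma}\label{lem:min}
Suppose the transition graph has a finite Rome $\R$, and let $v$ be an eigenvector with eigenvalue $\lambda$. Then every finite nonnegative vector $w$ with $Aw\leq\lambda w$ is a multiple of $v$.
\end{lemma}

\begin{proof}
Infinite paths exist, so $\R\neq\emptyset$. Put $c=\min_{I\in\R}w_I/v_I$ and $u=w-cv$. Then $Au\leq\lambda u$, the vector $u$ is nonnegative on $\R$, and it vanishes at some vertex.

If $u_I<0$, then $(Au)_I<0$, so there is an arrow $I\to J$ with $u_J<0$. Repeating this step produces an infinite path which avoids $\R$. Hence $u\geq0$ everywhere. Now $u_I=0$ gives $(Au)_I\leq0$, so $u_J=0$ whenever $I\to J$. By irreducibility, $u=0$.
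\end{proof}

\begin{proposition}\label{prop:unique}
Suppose the transition graph has a finite Rome, and let $v$ be an eigenvector with eigenvalue $\lambda$. Then $A$ is recurrent, $\lambda=\lambda_A$, and every eigenvector is a multiple of $v$.
\end{proposition}

\begin{proof}
Fix $J$. From $A^n_{JJ}v_J\leq\lambda^nv_J$ we get $\lambda_A\leq\lambda$. Suppose the series $w_I=\sum_{n\geq0}A^n_{IJ}\lambda^{-n}$ converge. Then $(Aw)_I=\lambda w_I$ for $I\neq J$, while $(Aw)_J=\lambda w_J-\lambda$. So $Aw\leq\lambda w$ but $w$ is not a multiple of $v$, contrary to Lemma~\ref{lem:min}. Thus the series diverge, which shows that $\lambda=\lambda_A$ and that $A$ is recurrent. Any other eigenvector also has eigenvalue $\lambda_A$, so it is a multiple of $v$ by Lemma~\ref{lem:min}.
\end{proof}

\subsection{Existence follows from counting first arrivals.}\label{sec:exist}\strut\\[-1em]

\begin{proposition}\label{prop:exist}
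If $A$ is recurrent and has property~\textup{(a)}, then it has a summable eigenvector.
\end{proposition}

\begin{proof}
Fix $J$. Let $F_I(t)\in(0,\infty]$ be the sum of $t^{n}$ over all paths, of any length $n\geq1$, which go from $I$ to $J$ and do not visit $J$ in between. Cutting each loop at its visits to $J$ gives
\[
\sum_{n\geq0}A^n_{JJ}t^n=\sum_{k\geq0}F_J(t)^k.
\]
The left side is finite for $t<1/\lambda_A$ and infinite for $t=1/\lambda_A$. So $F_J(t)<1$ in the first case and $F_J(t)\geq1$ in the second, and monotone convergence gives $F_J(1/\lambda_A)=1$.

Put $v_I=F_I(1/\lambda_A)$, so that $v_J=1$. Sorting paths by their first arrow, and computing in $[0,\infty]$, we find
\[
\lambda_Av_I=A_{IJ}+\sum_{K\neq J}A_{IK}v_K=(Av)_I.
\]
With $n$ as in (a), we have $\sum_Kv_K\leq(A^nv)_J=\lambda_A^n<\infty$.
\end{proof}

\section{Constant Slope Models}\label{sec:main}

\subsection{The conjugacy is the fixed point of a contraction.}\label{sec:fixed}\strut\\
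A \emph{branch} is a component $U$ of $g^{-1}(J)$ for some $J\in\P$. For a nonatomic Borel probability measure $\mu$ on $[0,1]$, write $\psi_\mu(x)=\mu[0,x]$, and define the nonatomic Borel measure
\[
g^*\mu(B)=\sum_{\text{branches }U}\mu\bigl(g(B\cap U)\bigr).
\]
The definition of $A$ gives
\begin{equation}\label{pull1}
g^*\mu(I)=\sum_JA_{IJ}\,\mu(J),\qquad I\in\P.
\end{equation}
For any interval $V$, the sets $g(V\cap U)$ cover $g(V)\setminus P$, and $\mu(P)=0$. Therefore
\begin{equation}\label{pull2}
\mu(g(V))\leq g^*\mu(V),\qquad\text{with equality if $g$ is injective on $V$.}
\end{equation}
Every increasing homeomorphism of $[0,1]$ equals $\psi_\mu$ for exactly one $\mu$.

\begin{lemma}\label{lem:dictionary}
Suppose $\psi=\psi_\mu$ is a homeomorphism. Then $\psi\circ g\circ\psi^{-1}$ has constant slope $\lambda$ if and only if $g^*\mu=\lambda\mu$. In that case it is $\lambda$-Lipschitz, and $(\mu(I))_{I\in\P}$ is an eigenvector with eigenvalue $\lambda$ and sum $1$.
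\end{lemma}

\begin{proof}
For an interval $V$, the conjugate map takes $\psi(V)$, of length $\mu(V)$, onto an interval of length $\mu(g(V))$. Its critical set is $\psi(\Crit(g))$. So by \eqref{pull2} it has constant slope $\lambda$ exactly when $g^*\mu$ and $\lambda\mu$ agree on all intervals disjoint from $\Crit(g)$. Both measures vanish on the countable closed set $\Crit(g)$, so this means $g^*\mu=\lambda\mu$. The remaining claims follow from \eqref{pull2} and \eqref{pull1}.
\end{proof}

\begin{proposition}\label{prop:contract}
Let $v$ be an eigenvector with eigenvalue $\lambda$ and sum $1$. Then $\lambda>1$, and there is exactly one nonatomic probability measure $\mu$ such that $g^*\mu=\lambda\mu$ and $\mu(I)=v_I$ for all $I\in\P$. Moreover, $\psi_\mu$ is a homeomorphism.
\end{proposition}

\begin{proof}
A mixing map is onto and is not monotone. So every point has a preimage, and some whole interval of points have at least two. Thus every column of $A$ has sum at least $1$, some column has sum at least $2$, and $\lambda=\sum_J\bigl(\sum_IA_{IJ}\bigr)v_J>1$.

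Let $\M$ be the set of nonatomic probability measures with $\mu(I)=v_I$ for all $I$. It is nonempty, since we may spread the mass $v_I$ uniformly over each $I$. The corresponding functions $\psi_\mu$ are exactly the continuous nondecreasing functions which take the value $\sum_{I\subset[0,p]}v_I$ at each $p\in P$. Hence $\M$ is complete in the metric $\|\psi_\mu-\psi_\nu\|_\infty$. By \eqref{pull1}, the operator $T=\lambda^{-1}g^*$ maps $\M$ into itself.

For $\mu,\nu\in\M$ and $x\in[0,1]$ we have
\[
\psi_{T\mu}(x)-\psi_{T\nu}(x)=\frac1\lambda\sum_U(\mu-\nu)\bigl(g(U\cap[0,x])\bigr).
\]
If $x\notin U$, then $g(U\cap[0,x])$ is empty or is a partition interval, so the term vanishes. At most one branch contains $x$. For that branch, $g(U\cap[0,x])$ is an interval joining $g(x)$ to a point of $P$. Since $\psi_\mu=\psi_\nu$ on $P$, its term is $\pm(\psi_\mu-\psi_\nu)(g(x))$. Consequently
\[
\|\psi_{T\mu}-\psi_{T\nu}\|_\infty\leq\lambda^{-1}\|\psi_\mu-\psi_\nu\|_\infty,
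\]
and by Banach's theorem $T$ has exactly one fixed point $\mu\in\M$.

Finally, suppose $\mu(V)=0$ for a nonempty open interval $V$. By \eqref{pull2}, all the intervals $g^n(V)$ have measure zero. By mixing, for each $\epsilon>0$ one of them contains $[\epsilon,1-\epsilon]$. This is impossible for a nonatomic probability measure, so $\psi_\mu$ is strictly increasing.
\end{proof}

\subsection{Main theorem.}\strut\\[-1em]

\begin{theorem}[Roth]\label{th:main}
Let $g$ be finitely generated. If $g$ is Vere-Jones recurrent, then it has exactly one constant slope model, and the slope of that model is $\exp h(g)$. Otherwise $g$ has no constant slope model.
\end{theorem}

\begin{proof}
Let $g$ be generated from $(f,P)$. By Proposition~\ref{prop:two}, the matrix $A=A(g,P)$ has properties (a) and (b).

\emph{Existence.} If $A$ is recurrent, Proposition~\ref{prop:exist} gives an eigenvector, which we scale to have sum $1$. Proposition~\ref{prop:contract} and Lemma~\ref{lem:dictionary} turn it into a model.

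\emph{Necessity and uniqueness.} Let $\psi_\mu\circ g\circ\psi_\mu^{-1}$ be a model, with slope $\lambda$. By Lemma~\ref{lem:dictionary}, $g^*\mu=\lambda\mu$ and $v=(\mu(I))_{I\in\P}$ is an eigenvector with eigenvalue $\lambda$ and sum $1$. By Proposition~\ref{prop:unique}, $A$ is recurrent, $\lambda=\lambda_A$, and $v$ is the same for all models. By Proposition~\ref{prop:contract}, so is $\mu$, and hence so is the model itself.

\emph{Entropy.} Fix $J\in\P$. Applying (F2) to the closures of the $A^n_{JJ}$ components of $g^{-n}(J)$ in $J$ gives $\log\lambda_A\leq h(g)$. The model is conjugate to $g$ and is $\lambda_A$-Lipschitz, so (F3) gives $h(g)\leq\log\lambda_A$.
\end{proof}

We did not assume that the entropy is finite. When $h(g)=\infty$, the proof shows that there is no model and that $A$ is not recurrent.

\begin{remark}
The proof also covers the two variants in \cite[Theorem 3$'$]{R}, in which $P$ is the postcritical set of $g$ and there is no map $f$.

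First, let $g$ be locally eventually onto, with $P$ countable and $A$ recurrent. Then (a) holds, and the existence and entropy steps give a model with slope $\lambda_A=\exp h(g)$.

Second, let $g$ be mixing, with $E=\Acc P$ finite and every periodic orbit \emph{weakly repelling}. This means that it has a neighborhood in which no orbit can stay forever without landing on it. The uniqueness and entropy steps apply once we have (b), which follows as in \cite{R}. Partition intervals converging to $e\in E$ have images containing partition intervals converging to $g(e)$, so $g(E)\subset E$. Define minor intervals as before, with $g$ in place of $f$ and $E\cup\{0,1\}$ in place of $E\cup\Crit(f)$. Take $\delta$ so small that the closed $\delta$-neighborhood of each periodic orbit in $E$ lies in its weakly repelling neighborhood. Along an infinite path of minor intervals we again have $e_{I_{n+1}}=g(e_{I_n})$, so after dropping some initial terms we may assume that $e_{I_0}$ is periodic. Since $g(\overline{I_n})\supset\overline{I_{n+1}}$, compactness gives a point $x$ with $g^n(x)\in\overline{I_n}$ for all $n$. Its orbit stays within $\delta$ of the orbit of $e_{I_0}$ and never lands on it, a contradiction.
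\end{remark}

\end{document}
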